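\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rg}{\mathrm{g}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hor}{\mathrm{h}}
\newcommand{\ver}{\mathrm{v}}
\newcommand{\homega}{\widehat{\omega}}
\newcommand{\hOmega}{\widehat{\Omega}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\half}{\tfrac{1}{2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{A Short Derivation of the Laws\\ of Finsler Spinoptics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Duval's theorem on the trajectories of spinning light in a three-dimensional Finsler manifold. These trajectories are the characteristics of a closed $2$-form on the indicatrix bundle, and their direction can be read off from the exterior square of that form, which has only three terms. No linear system is solved. The required curvature identities come from splitting the Chern structure equation into its skew and symmetric parts, with no use of the Landsberg tensor or of the formula expressing the Chern curvature through the Cartan tensor. The argument also determines exactly where the $2$-form has rank four, a set that can be larger than the one in the original statement.
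\end{abstract}

\noindent\textbf{Keywords}: Finsler geometry, spinoptics, characteristic foliation

\smallskip
\noindent\textbf{Mathematics Subject Classification}: 78A05, 53B40, 70G45

\tableofcontents

\section{Introduction}

In Souriau's mechanics \cite{Sou}, the circularly polarized light rays of color $p>0$ and spin $s\neq0$ form a coadjoint orbit of the Euclidean group. Duval, Horv\'ath and Horv\'athy \cite{DHH} coupled this model to a Riemannian metric. They obtained rays whose velocity is not parallel to their momentum, and a geometric account of the optical Hall effect. Elliptic polarization was later included in \cite{Duv2}.

For anisotropic media, Duval \cite{Duv} replaced the Riemannian manifold by a Finsler $3$-manifold $(M,F)$, and added to the Hilbert form $\omega^3$ a component of the Cartan connection:
\begin{equation}
\varpi=p\,\omega^3+s\,\homega_{12}.
\label{varpi}
\end{equation}
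The rays are the characteristics of $\sigma=d\varpi$ on the five-dimensional indicatrix bundle $SM$. The main result of \cite{Duv}, restated below as Theorem~\ref{Main}, gives $\ker\sigma$ explicitly.

The original proof has two stages. The first computes the coupling of spin to curvature. It imports the full expression of the Cartan curvature in terms of the Chern curvature, and the identity \cite[(3.4.11)]{BCS} giving the mixed Chern curvature in terms of covariant derivatives of the Cartan tensor. The second stage writes $\iota_X\sigma=0$ as a linear system with a Lagrange multiplier, inverts two blocks in succession, and checks a leftover equation for consistency. The only other derivation of these equations known to us is that of Marsot and Liu \cite{ML}. It starts from a different premise, Souriau's principle of general covariance, and passes through a Finslerian version of the Mathisson--Papapetrou--Dixon equations.

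We shorten both stages. The first is replaced by the few lines of Lemma~\ref{LemCurv}. The second is replaced by one multiplication: for a natural volume form $\mu$ on $SM$,
\begin{equation}
-\half\,\sigma\wedge\sigma=\iota_Y\mu,
\label{square}
\end{equation}
where the vector field $Y$ is visible by inspection. It spans $\ker\sigma$ wherever it is nonzero, and Duval's generator is a multiple of it. We assume only the definition and first properties of the Chern connection; no result of \cite{Duv} is used.

The tools are not new. Finding the kernel of a $2$-form from its top exterior power is classical linear algebra. In the dynamics of particles with Berry curvature, top powers are used by Dwivedi and Stone \cite{DS}, and Dayi and his collaborators \cite{DE,DK} extract the velocities from them. It is also well known that the Cartan connection is the metric part of the Chern connection (see, e.g., \cite{Li}), and that its mixed curvature vanishes on the spray (see, e.g., \cite[Lemma 2.6]{YE}). Our contribution is the proof obtained by combining these ideas, and the exact rank criterion that comes with it.

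Section~\ref{SecFinsler} fixes conventions and proves the curvature lemma. Section~\ref{SecSpin} introduces $\sigma$, squares it, and deduces the theorem. Section~\ref{SecConclusion} records a by-product and a remaining question.

\section{Finsler structures: the prerequisites}\label{SecFinsler}

\subsection{Finsler metrics and adapted frames}

Let $(M,F)$ be an oriented Finsler $3$-manifold, with natural coordinates $(x^i,y^i)$ on $TM$, and let $\pi:SM=F^{-1}(1)\to M$ be its indicatrix bundle. All differential forms below are restricted to $SM$. The bundle $\pi^*TM$ carries the metric $\rg_{ij}=(\half F^2)_{y^iy^j}$, the associated cross product $\times$, the unit section $u^i=y^i/F$, and the Cartan tensor $A_{ijk}=\frac14F\,(F^2)_{y^iy^jy^k}$. The latter is totally symmetric, and $A_{ijk}u^k=0$ by homogeneity.

We use a local, positively oriented, orthonormal frame $(e_1,e_2,e_3)$ of $\pi^*TM$ with $e_3=u$. Its dual coframe is $\omega^a=\omega^a_i\,dx^i$, and $\vol=\omega^1\wedge\omega^2\wedge\omega^3$. Frame indices $a,b,c,d,f$ run over $1,2,3$, and $B,C,D$ over $1,2$. Repeated indices are summed whatever their position. Thus $A_{ab3}=0$.

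\subsection{Finsler connections}

\subsubsection{The Chern connection}

We recall its definition from \cite[Chapters 2 and 3]{BCS}. The Chern connection $\nabla$ on $\pi^*TM$ has connection forms $\Gamma^i_{jk}(x,y)\,dx^k$, with $\Gamma^i_{jk}=\Gamma^i_{kj}$ homogeneous of degree zero in $y$. In terms of $\omega_{ab}=\rg(\nabla e_a,e_b)$, it is characterized by
\begin{equation}
d\omega^a=\omega^b\wedge\omega_{ba},
\qquad
\omega_{ab}+\omega_{ba}=-2A_{abc}\,\eta^c.
\label{Chern}
\end{equation}
Here $\eta^a=\omega^a_i\,(dy^i+N^i_k\,dx^k)$, written $\omega^{\bar a}$ in \cite{Duv}, and $N^i_k=\Gamma^i_{jk}y^j$ is the non-linear connection. In other words, the $\eta^a$ are the components $\omega_{3a}$ of $\nabla u$. Hence (\ref{Chern}) gives
\begin{equation}
\omega_{3B}=-\omega_{B3}=\eta^B,
\qquad
\eta^3=0,
\label{eta}
\end{equation}
and $(\omega^1,\omega^2,\omega^3,\eta^1,\eta^2)$ is a coframe of $SM$. For $v,w\in\pi^*TM$ with $w\perp u$, the horizontal and vertical lifts
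\[
v^\hor=v^i\frac{\delta}{\delta x^i}=v^i\Big(\frac{\partial}{\partial x^i}-N^j_i\frac{\partial}{\partial y^j}\Big),
\qquad
w^\ver=w^i\frac{\partial}{\partial u^i}=w^i\frac{\partial}{\partial y^i}
\]
are the tangent vectors to $SM$ with components $(v^1,v^2,v^3,0,0)$ and $(0,0,0,w^1,w^2)$ in this coframe.

The curvature tensors $R$ and $P$ are given by
\[
\Omega_{ab}=d\omega_{ab}-\omega_{ac}\wedge\omega_{cb}
=\half R_{abcd}\,\omega^c\wedge\omega^d+P_{abcd}\,\omega^c\wedge\eta^d,
\]
where, in coordinates, $P_j{}^i{}_{kl}=-F\,\partial\Gamma^i_{jk}/\partial y^l$. The symmetry and the homogeneity of $\Gamma$ therefore yield
\begin{equation}
P_{abcd}=P_{cbad},
\qquad
P_{abc3}=0.
\label{Psym}
\end{equation}

\subsubsection{The Cartan connection}

Put $\alpha_{ab}=A_{abc}\,\eta^c$. This matrix is symmetric, and its third row vanishes. The Cartan connection is $\homega_{ab}=\omega_{ab}+\alpha_{ab}$, which is skew by (\ref{Chern}). Its curvature is $\hOmega_{ab}=d\homega_{ab}-\homega_{ac}\wedge\homega_{cb}$. The part of $\hOmega_{ab}$ that is quadratic in the $\eta^c$ is written $\half\hQ_{abcd}\,\eta^c\wedge\eta^d$, with $\hQ_{abcd}$ skew in $c,d$.

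\begin{lem}\label{LemCurv}
One has
\begin{equation}
\hOmega_{ab}=\half(\Omega_{ab}-\Omega_{ba})+\alpha_{ac}\wedge\alpha_{cb},
\qquad
P_{ab3d}=P_{ba3d}.
\label{curv}
\end{equation}
\end{lem}

\begin{proof}
In matrix notation, substitute $\omega=\homega-\alpha$ into $\Omega=d\omega-\omega\wedge\omega$:
\[
\Omega=\big[\hOmega-\alpha\wedge\alpha\big]+\big[\homega\wedge\alpha+\alpha\wedge\homega-d\alpha\big].
\]
Matrices of $1$-forms obey $(\phi\wedge\psi)^T=-\psi^T\wedge\phi^T$, so the first bracket is skew and the second is symmetric. This proves the first identity.

The $(3,b)$ entry of the second bracket is $\homega_{3c}\wedge\alpha_{cb}=A_{cbd}\,\eta^c\wedge\eta^d=0$. Hence $\Omega_{3b}=-\Omega_{b3}$. With (\ref{Psym}) we get $P_{ab3d}=P_{3bad}=-P_{b3ad}$, and the last expression is symmetric in $a,b$, again by (\ref{Psym}).
\end{proof}

\begin{rmk}
The lemma gives $\hQ_{abcd}=A_{acf}A_{bdf}-A_{adf}A_{bcf}$. The expression of $\hQ$ in terms of $A$ printed in the arXiv version of \cite{Duv} has the opposite sign. This does not affect Theorem~\ref{Main}, in which $\hQ$ enters only as the vertical part of $\hOmega$.
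\end{rmk}

\section{Spinoptics in Finsler--Cartan spaces}\label{SecSpin}

\subsection{The minimally coupled two-form}

Fix $p>0$ and $s\neq0$. The spin tensor is $S_{ij}=s\,\vol_{ijk}u^k$, that is, $S_{ab}=s\,\epsilon_{ab3}$. The $2$-form of Finsler spinoptics \cite{Duv} is
\begin{equation}
\sigma=p\,\eta^a\wedge\omega^a+\half\hOmega_{ab}S^{ab}-\half S_{ab}\,\eta^a\wedge\eta^b.
\label{sigma}
\end{equation}
Each term is a full contraction of tensors, so $\sigma$ does not depend on the frame and is defined on all of $SM$. By (\ref{Chern}) and (\ref{eta}),
\[
d\omega^3=\eta^B\wedge\omega^B,
\qquad
d\homega_{12}=\hOmega_{12}+\homega_{13}\wedge\homega_{32}=\hOmega_{12}-\eta^1\wedge\eta^2.
\]
Thus $\sigma=d\varpi$ locally, with $\varpi$ as in (\ref{varpi}), and $\sigma$ is closed.

\subsection{The coupling of spin and curvature}

For $T=R,P,\hQ$, put $T(S)_{cd}=T_{abcd}S^{ab}$ and $T(S)(S)=T(S)_{cd}S^{cd}$. As in \cite{Duv}, a $2$-tensor $L$ acts on vectors through its first index: $(Lv)^i=L_j{}^i\,v^j$. Define a vector $r$, an operator $K$ and a function $\Delta$ by
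\begin{equation}
R(S)_{ab}=2\,\epsilon_{abc}\,r^c,
\qquad
K_{ab}=p\,\delta_{ab}-\half P(S)_{ab},
\qquad
\Delta=s-\half\hQ(S)_{12}.
\label{rKDelta}
\end{equation}
By (\ref{Psym}) and the second identity in (\ref{curv}), the third column and the third row of $P(S)$ vanish. So $Ku=pu$, and $K$ preserves the plane $u^\perp$. Let $\Lambda=\det(K_{BC})$ be its determinant on that plane.

The first identity in (\ref{curv}) gives
\[
\half\hOmega_{ab}S^{ab}
=\tfrac14R(S)_{cd}\,\omega^c\wedge\omega^d
+\half P(S)_{CD}\,\omega^C\wedge\eta^D
+\half\hQ(S)_{12}\,\eta^1\wedge\eta^2.
\]
With $\rho=\iota_{r^\hor}\vol$, $\kappa^B=K_{CB}\,\omega^C$ and $\tau=\eta^1\wedge\eta^2$, Equation (\ref{sigma}) therefore reads
\begin{equation}
\sigma=\rho+\eta^B\wedge\kappa^B-\Delta\,\tau.
\label{three}
\end{equation}

\subsection{The laws of spinoptics}

Let $\mu=\vol\wedge\tau$, a volume form on $SM$.

\begin{pro}\label{ProY}
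Equation (\ref{square}) holds on all of $SM$, with
\begin{equation}
Y=(\Lambda\,u+\Delta\,r)^\hor+(u\times Kr)^\ver.
\label{Y}
\end{equation}
The form $\sigma$ has rank $4$ exactly where $Y\neq0$, and there $\ker\sigma=\bbR\,Y$.
\end{pro}

\begin{proof}
Square (\ref{three}). The products $\rho\wedge\rho$ and $\tau\wedge\eta^B$ vanish for reasons of degree, while $\kappa^1\wedge\kappa^2=\Lambda\,\omega^1\wedge\omega^2$ and $\rho\wedge\kappa^B=(Kr)^B\,\vol$. What remains is
\[
-\half\,\sigma\wedge\sigma
=\Lambda\,\omega^1\wedge\omega^2\wedge\tau
+\Delta\,\rho\wedge\tau
+(Kr)^B\,\vol\wedge\eta^B.
\]
These three terms are the contractions of $\mu$ with $\Lambda\,u^\hor$, with $\Delta\,r^\hor$, and with the vertical lift of $(Kr)^1e_2-(Kr)^2e_1=u\times Kr$. This proves (\ref{square}).

Where $Y=0$, we have $\sigma\wedge\sigma=0$, and the rank is less than $4$. Where $Y\neq0$, we have $\ker\sigma\subset\ker(\sigma\wedge\sigma)=\ker(\iota_Y\mu)=\bbR\,Y$. Equality holds because a $2$-form in odd dimension has a nonzero kernel.
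\end{proof}

It remains to normalize $Y$.

\begin{thm}[Duval \cite{Duv}]\label{Main}
Let
\begin{align}
\Delta&=s\Big[1-\frac{1}{4s^2}\,\hQ(S)(S)\Big],
\label{Delta}\\
\Sigma&=\frac{1}{\Delta}\Big[p^2-\frac{p}{2}\,P(S)_{ij}\,\rg^{ij}
+\frac{1}{8s^2}\,P(S)_{ik}P(S)_{jl}\,S^{ij}S^{kl}\Big]
+\frac{R(S)(S)}{4s}.
\label{Sigma}
\end{align}
On $SM\setminus(\Delta^{-1}(0)\cup\Sigma^{-1}(0))$, the $2$-form $\sigma$ is presymplectic of rank $4$, and $X\in\ker\sigma$ if and only if, for some $X^3\in\bbR$,
\begin{equation}
\begin{split}
X=X^3\bigg[&\Big(u^i+\frac{1}{2s\Sigma}\,S_j{}^i\,R(S)_k{}^j\,u^k\Big)\frac{\delta}{\delta x^i}\\
&+\frac{1}{2s^2\Delta\Sigma}\,S_j{}^i\big[p\,\delta_k^j-\half P(S)_k{}^j\big]S_l{}^k\,R(S)_m{}^l\,u^m\,\frac{\partial}{\partial u^i}\bigg].
\end{split}
\label{X}
\end{equation}
\end{thm}

\begin{proof}
Since $\hQ(S)(S)=2s\,\hQ(S)_{12}$, the function (\ref{Delta}) is the $\Delta$ of (\ref{rKDelta}). The bracket in (\ref{Sigma}) is $p^2-\frac p2P(S)_{BB}+\frac14\det(P(S)_{BC})$, which is the $2\times2$ determinant $\Lambda$. Also $R(S)(S)=4s\,\rg(r,u)$. Hence
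\[
\Delta\Sigma=\Lambda+\Delta\,\rg(r,u).
\]
Write $r=\rg(r,u)\,u+r_\perp$. Since $Ku=pu$, Equation (\ref{Y}) becomes
\[
Y=\Delta\Sigma\,\Big[\Big(u+\frac{1}{\Sigma}\,r_\perp\Big)^\hor+\frac{1}{\Delta\Sigma}\,(u\times Kr_\perp)^\ver\Big].
\]
Now $Sv=s\,u\times v$ and $R(S)v=2\,r\times v$ for all $v$, so that
\[
r_\perp=u\times(r\times u)=\frac{1}{2s}\,S\,R(S)\,u,
\qquad
u\times Kr_\perp=\frac{1}{2s^2}\,S\,K\,S\,R(S)\,u.
\]
Thus $Y$ is the vector (\ref{X}) with $X^3=\Delta\Sigma$. It is nonzero, as $\omega^3(Y)=\Delta\Sigma\neq0$. Since $\sigma$ is closed, Proposition~\ref{ProY} gives the theorem.
\end{proof}

For $X^3=1$, the first term of (\ref{X}) is the geodesic spray $u^\hor$, and the others are the deviation caused by spin. The anomalous velocity is $r_\perp/\Sigma$.

\begin{rmk}
The zeros of $\Delta$ and $\Sigma$ need not be singular points of the foliation. In a Minkowski space, $\Gamma=0$ and $Y=p^2u^\hor$, whatever the values of $\Delta$. For a curved example, take the Riemannian product of a $2$-sphere of curvature $c$ with a line, and let $n$ be the unit vector along the line. Then $\Omega_{12}=-c\,\rg(n,u)\,\iota_{n^\hor}\vol$, so $r=-sc\,\rg(n,u)\,n$, and the horizontal part of $Y$ is the lift of
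\[
p^2u-s^2c\,\rg(n,u)\,n.
\]
If $s^2c>p^2$, this never vanishes, and $\sigma$ has rank $4$ on all of $SM$. Yet $\Sigma=0$ on the nonempty set $\rg(n,u)^2=p^2/(s^2c)$. At those points the velocity is orthogonal to $u$, so it cannot be normalized by $X^3=1$.
\end{rmk}

The Riemannian case, first treated in \cite{DHH}, follows at once.

\begin{cor}
If $F$ is Riemannian, then wherever $\Sigma'=p^2+\frac14R(S)(S)$ is nonzero, $\ker\sigma$ is spanned by\footnote{The factor $p$ in the vertical term is missing from the corresponding corollary in the arXiv version of \cite{Duv}.}
\[
\Big(u+\frac{1}{2\Sigma'}\,S\,R(S)\,u\Big)^\hor-\frac{p}{2\Sigma'}\,\big(R(S)\,u\big)^\ver.
\]
\end{cor}

\begin{proof}
Here $P=\hQ=0$, so $K=p$, $\Delta=s$ and $s\Sigma=\Sigma'$. Apply (\ref{X}), with $S^2=-s^2$ on $u^\perp$.
\end{proof}

\section{Conclusion and outlook}\label{SecConclusion}

The equations of Finsler spinoptics are contained in the identity (\ref{square}). The generator $Y$ is polynomial in the curvatures and smooth on the whole indicatrix bundle; the denominators in (\ref{X}) appear only on dividing it by its component $\omega^3(Y)=\Delta\Sigma$. The same identity gives a Liouville theorem: since $\sigma\wedge\sigma$ is closed, the flow of $Y$ preserves $\mu$, and that of $Y/(\Delta\Sigma)$ preserves $\Delta\Sigma\,\mu$.

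The rank of $\sigma$ drops exactly where both $\Lambda u+\Delta r$ and $u\times Kr$ vanish. We have not studied the behavior of the rays near such points. The smooth vector field (\ref{Y}) is a natural starting point for that question.

\end{document}
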